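\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multi-component viscous Cahn--Hilliard equations]{Multi-component viscous Cahn--Hilliard equations with variable mobility: uniqueness and strict separation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous Cahn--Hilliard system for a mixture of arbitrarily many species in two and three dimensions, with a non-degenerate mobility matrix depending on the concentrations. For the Flory--Huggins free energy and any positive viscosity, we show that finite energy solutions are unique, regularize instantaneously, and stay uniformly away from the boundary of the Gibbs simplex from any positive time on. The separation property is in fact proved for every convex entropy with bounded domain which has no subgradient on the boundary of that domain. No rate of blow-up, symmetry or additive structure is required. The proofs rest on a monotonicity formula for convex gradient flows in a H\"older continuous metric and on a construction of convex invariant regions. For analytic free energies we deduce convergence to a single equilibrium.
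\end{abstract}

\maketitle

\section{Introduction}

A mixture quenched below its critical temperature splits into regions of different composition. The Cahn--Hilliard theory \cite{CH} describes this process through a free energy in which mixing entropy competes with demixing interactions. For $N$ species with concentrations $c_i\ge0$, $\sum_i c_i=1$, the usual bulk density is the Flory--Huggins potential
\begin{equation}\label{FH}
\Psi(c)=\sum_{i=1}^N\theta_i\,c_i\ln c_i-\frac12\,c\cdot\mathbf Ac ,
\end{equation}
where $\theta_i>0$ and $\mathbf A$ is a symmetric matrix. The fluxes are obtained by applying a mobility matrix to the gradients of the chemical potentials, and this matrix generally depends on the composition \cite{EL,EG}. Internal friction adds a term proportional to $\pt c$ to the chemical potentials, which gives the viscous Cahn--Hilliard equation \cite{NC,Gu}. Two basic questions are whether finite energy solutions are unique, and whether they are \emph{strictly separated}, that is, whether all concentrations stay uniformly positive. In the latter case the singularity of \eqref{FH} is never seen by the solution.

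For binary mixtures with constant mobility, the viscous equation is well posed and its solutions are strictly separated in dimension $d\le3$ \cite{MZ}. Less is known for a variable non-degenerate mobility. Without viscosity, Barrett and Blowey \cite{BB} obtained weak solutions, and uniqueness in a smaller class. Uniqueness and separation of weak solutions were proved only recently, for $d=2$ \cite{CGGG}. For $d=3$, Schimperna \cite{Sc} treated the viscous and the non-viscous equation by means of generalized semiflows, which do not require uniqueness. A viscous system of two equations with scalar variable mobilities is analyzed in \cite[Appendix B]{GOW}, where weak solutions are shown to be unique for $d=2$. For a different relaxation of the binary equation, three-dimensional uniqueness and separation are obtained in \cite{CGGGR} from $H^2$ data; the separation comes from a scalar De Giorgi iteration.

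For $N\ge3$ and constant mobility, instantaneous separation is known for the non-viscous system if $d=2$ \cite{GGPS}. Grasselli and Poiatti \cite{GP} proved it for the conserved Allen--Cahn system also if $d=3$. They bound from below the sums of the concentrations over smaller and smaller sets of species, and they need an entropy of the form $\sum_i\psi(c_i)$ with a growth condition on $\psi'$. To our knowledge, for the viscous Cahn--Hilliard system with $N\ge3$ and $d=3$, uniqueness has been open for variable mobility, and instantaneous separation even for constant mobility. In this paper we settle both questions.

We identify the hyperplane $\{\sum_ic_i=1\}$ isometrically with $\R^m$, $m=N-1$, and we write the bulk density as $F+W$, with $F$ convex and singular and $W$ regular. Given a bounded smooth domain $\Omega\subset\R^d$, $d=2,3$, and constants $\alpha,\gamma>0$, the free energy is
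$$
\E(u)=\int_\Omega\Big(\frac\gamma2|\nabla u|^2+F(u)+W(u)\Big)dx ,
$$
and the problem under study reads
\begin{equation}\label{syst}
\begin{cases}
\pt u=\dive(\M(u)\nabla\mu)&\text{in }\Omega\times(0,\infty),\\
\mu=\alpha\pt u-\gamma\Delta u+\xi+W'(u),\quad \xi\in\partial F(u)&\text{in }\Omega\times(0,\infty),\\
\pn u=\M(u)\pn\mu=0&\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0&\text{in }\Omega .
\end{cases}
\end{equation}

There are two obstacles. First, $\mu$ solves an elliptic \emph{system} whose coefficients are not known to be continuous, so the De Giorgi--Nash theory is not available (cf. \cite{DG}). Differentiating in time produces the term $\int_\Omega|\pt u||\nabla\mu|^2dx$, which the energy does not control when $d=3$. We avoid differentiation. Problem \eqref{syst} is a convex gradient flow, up to lower order terms, in a metric which is H\"older continuous in time by Meyers' estimate. A monotonicity formula (Lemma \ref{speed}) shows that such flows have bounded speed, and this yields a bound on $\mu$.

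Second, the singular terms of different species are coupled, so that scalar barriers do not apply. If $F$ blows up at the boundary of its domain, one can apply the maximum principle to $F(u)$, as in \cite{Wi}, but \eqref{FH} is bounded. The estimates on partial sums in \cite{GP} amount to cutting off the vertices of the simplex, then its edges, and so on. We also cut by half-spaces, but we replace the induction on faces by an extremal argument which works on any convex body and needs no growth condition.

The viscosity may be arbitrarily small, but our constants depend on it and on the ellipticity of $\M$. We make no claim about $\alpha=0$ or about degenerate mobilities.

The paper is organized as follows. Section \ref{setting} contains the assumptions and two auxiliary lemmas. The results are stated in Section \ref{results}, which ends with the proof of convergence to equilibrium. Well-posedness and regularity are proved in Section \ref{pr1}, and strict separation in Section \ref{pr2}.

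\section{The mathematical framework}\label{setting}

Function spaces consist of vector- or matrix-valued functions, according to the context. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$. The mean of $v$ is $\overline v$, and
$$
\Pi v=v-\overline v,\qquad H=\{v\in L^2(\Omega;\R^m):\overline v=0\}.
$$
Throughout the paper we assume:
\begin{itemize}
\item[(\textbf{E0})] $F:\R^m\to(-\infty,+\infty]$ is convex and lower semicontinuous, the interior $D$ of $\{F<+\infty\}$ is nonempty and bounded, and $W\in C^2(\R^m)$;
\item[(\textbf{M0})] $\M$ is a Lipschitz map from $\overline D$ to the symmetric $m\times m$ matrices, and $l_0I\le\M\le l_1I$ for some $l_0,l_1>0$.
\end{itemize}
The following conditions are in force only where stated:
\begin{itemize}
\item[(\textbf{E1})] $\partial F(p)=\emptyset$ for every $p\in\partial D$;
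\item[(\textbf{E2})] $F$ is finite on $\overline D$ and H\"older continuous there with every exponent $\beta<1$.
\end{itemize}

\begin{remark}
If $F\in C^1(D)$, then (\textbf{E1}) just says that $|F'|\to\infty$ at $\partial D$. The entropy in \eqref{FH} satisfies (\textbf{E0})--(\textbf{E2}), with $D$ the open simplex. Indeed, its derivative at a boundary point in the direction of the barycenter is $-\infty$. The von Neumann entropy on density matrices also satisfies (\textbf{E0})--(\textbf{E2}). The Ball--Majumdar potential \cite{BM} satisfies (\textbf{E0}) and (\textbf{E1}). The indicator function of the simplex satisfies (\textbf{E0}) and (\textbf{E2}).
\end{remark}

We call $u_0$ a \emph{finite energy datum} if $u_0\in H^1(\Omega)$, $F(u_0)\in L^1(\Omega)$ and $\overline{u_0}\in D$. A \emph{finite energy solution} is a triple $(u,\mu,\xi)$ such that, for all $T>0$,
$$
u\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),\quad \mu\in L^2(0,T;H^1(\Omega)),\quad \xi\in L^2(0,T;L^2(\Omega)),
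$$
the second line of \eqref{syst} and $\pn u=0$ hold almost everywhere, $u(0)=u_0$, and
\begin{equation}\label{weak}
(\pt u,\eta)+(\M(u)\nabla\mu,\nabla\eta)=0\qquad\forall\,\eta\in H^1(\Omega),\ \text{a.e. in }(0,\infty).
\end{equation}
In particular $u(t)$ takes its values in $\overline D$, and $\overline{u(t)}=\overline{u_0}$.

In all proofs we rescale $x$ and $t$, translate $\R^m$ and add a constant to $F$, so that
$$
\alpha=\gamma=1,\qquad \overline{u_0}=0,\qquad F\ge0,\qquad \overline{B(0,\rho)}\subset D\ \text{ for some }\rho>0 .
$$
The letter $C$ denotes constants depending only on $\Omega,\alpha,\gamma,F,W,\M,\overline{u_0}$ and an upper bound for $\E(u_0)$. Further dependencies are indicated.

Let $S(t)$ be the Neumann heat semigroup. It preserves the set of $\overline D$-valued functions and, for $0<t\le1$,
\begin{equation}\label{heat}
\begin{gathered}
\|S(t)z\|_\infty\le Ct^{-3/4}\|z\|,\qquad \|S(t)z\|_\infty\le Ct^{-1/4}\|z\|_6,\qquad \|\Delta S(t)z\|\le Ct^{-1/2}\|\nabla z\|,\\
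t^{1/2}\|\nabla S(t)z\|_\infty+t\|\Delta S(t)z\|_\infty\le C\|z\|_\infty .
\end{gathered}
\end{equation}

On $H$ we consider the convex lower semicontinuous functional $\Phi(v)=\frac12\|\nabla v\|^2+\int_\Omega F(v)\,dx$, equal to $+\infty$ outside $H^1(\Omega)$. The next lemma is essentially known (see \cite{KNP} for $m=1$).

\begin{lemma}\label{subdiff}
Let $v,g\in H$. Then $g\in\partial\Phi(v)$ if and only if $v\in H^2(\Omega)$, $\pn v=0$, and $g=-\Delta v+\Pi\xi$ for some $\xi\in L^2(\Omega)$ with $\xi\in\partial F(v)$ almost everywhere. For any such $\xi$,
\begin{equation}\label{sub1}
(\xi,\Delta v)\le0,\qquad \|v\|_{H^2}+\|\xi\|\le C(1+\|g\|).
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows by integration by parts. For necessity, let $\widetilde\Phi$ be defined as $\Phi$, but on all of $L^2(\Omega)$. The function $c\mapsto\inf\{\widetilde\Phi(z)-(g,z):\overline z=c\}$ is convex and finite on $D$, so it has a subgradient at $0$. Hence $g+\lambda\in\partial\widetilde\Phi(v)$ for some $\lambda\in\R^m$. The Neumann resolvent $J_s=(I-s\Delta)^{-1}$ has a symmetric Markov kernel, so Jensen's inequality gives $\int_\Omega F(J_sz)\,dx\le\int_\Omega F(z)\,dx$. By \cite[Prop.~2.17]{Br}, this inequality implies that $-\Delta+\partial F$ is maximal monotone in $L^2(\Omega)$. It thus coincides with $\partial\widetilde\Phi$, and the representation of $g$ follows.

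The same inequality gives $(\xi,J_sv-v)\le0$. Dividing by $s$ and letting $s\to0$, we get $(\xi,\Delta v)\le0$. Hence $\|\Delta v\|\le\|g\|$ and $\|\Pi\xi\|\le2\|g\|$. Finally, the subgradient inequality at the point $\rho\xi/|\xi|$ yields $\rho|\xi|\le\xi\cdot v+C$. Therefore $\rho\|\xi\|_1\le(\Pi\xi,v)+C\le C(1+\|g\|)$, which controls $\overline\xi$.
\end{proof}

For a measurable $v:\Omega\to\overline D$ and $z\in H$, let $\Nn_vz\in H\cap H^1(\Omega)$ be the solution of
$$
(\M(v)\nabla\Nn_vz,\nabla\eta)=(z,\eta)\qquad\forall\,\eta\in H^1(\Omega).
$$
The operators $\Nn_v$ are symmetric, nonnegative and uniformly bounded on $H$. From the definition,
\begin{equation}\label{diffN}
((\Nn_v-\Nn_{\tilde v})z,\tilde z)=-\big((\M(v)-\M(\tilde v))\nabla\Nn_{\tilde v}z,\nabla\Nn_v\tilde z\big).
\end{equation}
Part (1) below is Meyers' estimate \cite{Me,Gr}.

\begin{lemma}\label{elliptic}
There exist $q\in(2,3)$ and $\varepsilon_0>0$ with the following properties.
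\begin{enumerate}
\item $\|\nabla\Nn_vz\|_q\le C\|z\|$ and, with $\kappa=1-2/q$,
\begin{equation}\label{holder}
\|\Nn_v-\Nn_{\tilde v}\|_{\mathcal L(H)}\le C\|v-\tilde v\|^{2\kappa}.
\end{equation}
\item If $V:\overline\Omega\to\overline D$ is Lipschitz and $\|v-V\|_\infty\le\varepsilon_0$, then
\begin{equation}\label{L6}
\|\nabla\Nn_vz\|_6\le C\big(\|z\|+\|\nabla V\|_\infty\|\nabla\Nn_vz\|\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the orthogonal projection of $L^2(\Omega;\R^{m\times d})$ onto gradients. It is bounded on $L^p$ for $1<p<\infty$ \cite{FM}. By interpolation, its norm on $L^p$ tends to $1$ as $p\downarrow2$. The function $\psi=\Nn_vz$ satisfies
$$
\nabla\psi=\mathcal Q\big((I-l_1^{-1}\M(v))\nabla\psi\big)+l_1^{-1}\nabla(-\Delta)^{-1}z .
$$
If $q$ is close to $2$, the right-hand side is a contraction, as a function of $\nabla\psi$, both in $L^2$ and in $L^q$. This gives the first estimate. By \eqref{diffN}, the left-hand side of \eqref{holder} is at most $C\|v-\tilde v\|_{1/\kappa}$. Since $D$ is bounded, \eqref{holder} follows.

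For (2), set $\M_0=\M(V)$ and use $\M_0^{-1}\eta$ as a test function. We get $(\M_0^{-1}\M(v)\nabla\psi,\nabla\eta)=(h,\eta)$, where $h\in H$ and $|h|\le C(|z|+\|\nabla V\|_\infty|\nabla\psi|)$. Thus
$$
\nabla\psi=\mathcal Q\big((I-\M_0^{-1}\M(v))\nabla\psi\big)+\nabla(-\Delta)^{-1}h .
$$
For small $\varepsilon_0$ this is a contraction in $L^2$ and in $L^6$, and $\|\nabla(-\Delta)^{-1}h\|_6\le C\|h\|$ because $d\le3$.
\end{proof}

\section{Main results}\label{results}

\subsection{Well-posedness and regularity}\label{wp}

\begin{theorem}\label{thm1}
Let $u_0$ be a finite energy datum.
\begin{enumerate}
\item A finite energy solution exists. Every such solution satisfies, for all $t\ge0$,
\begin{equation}\label{energy}
\E(u(t))+\int_0^t\big(\alpha\|\pt u\|^2+(\M(u)\nabla\mu,\nabla\mu)\big)ds=\E(u_0).
\end{equation}
\item Every finite energy solution satisfies
\begin{align}
&\|\pt u(t)\|+\|u(t)\|_{H^2}+\|\xi(t)\|+\|\mu(t)\|_{H^1}\le C(1+t^{-1/2})&&\text{for a.a. }t>0,\label{reg1}\\
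&\|\mu\|_{L^\infty(\tau,\infty;W^{1,6}(\Omega))}\le C(\tau)&&\text{for all }\tau>0.\label{reg2}
\end{align}
\item Let $u_1,u_2$ be finite energy solutions whose data have the same mean. Suppose that (\textbf{E2}) holds, or that both data belong to $C(\overline\Omega)$, or that $\M$ is constant. Then
\begin{equation}\label{contdep}
\|u_1(t)-u_2(t)\|\le C(T)\|u_1(0)-u_2(0)\|\qquad\forall\,t\in[0,T].
\end{equation}
In particular, $u$ is uniquely determined by $u_0$.
\end{enumerate}
\end{theorem}

In the second case of point (3), the constant also depends on the moduli of continuity of the data.

\subsection{Strict separation}\label{sepsec}

\begin{theorem}\label{thm2}
Assume (\textbf{E1}). For every $\tau>0$ there is $\delta>0$ such that every finite energy solution satisfies
\begin{equation}\label{sep}
\dist(u(x,t),\partial D)\ge\delta\qquad\forall\,(x,t)\in\overline\Omega\times[\tau,\infty).
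\end{equation}
The number $\delta$ depends on $u_0$ only through $\overline{u_0}$ and an upper bound for $\E(u_0)$.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} apply in full to \eqref{FH}. Thus, for any $N\ge2$, $\alpha>0$ and any mobility satisfying (\textbf{M0}), each finite energy datum generates exactly one solution, and all its concentrations are bounded below by a positive constant on $\overline\Omega\times[\tau,\infty)$.
\end{remark}

Theorem \ref{thm2} will follow from \eqref{reg2} and from a result on second order systems. Given $R>0$, we call \emph{$R$-solution} any function $v\in H^1(0,T;L^2(O))\cap L^2(0,T;H^1(O))$, where $T>0$ and $O$ is a bounded open set of any dimension, such that
\begin{equation}\label{AC}
\int_O\big((\pt v+\xi-f)\cdot\eta+\nabla v:\nabla\eta\big)dx=0\qquad\forall\,\eta\in H^1(O),\ \text{a.e. in }(0,T),
\end{equation}
for some $f,\xi\in L^2(O\times(0,T))$ with $|f|\le R$ and $\xi\in\partial F(v)$ almost everywhere.

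\begin{theorem}\label{thm3}
Condition (\textbf{E1}) holds if and only if, for all $R,\tau>0$, there is a compact convex set $K\subset D$ such that every $R$-solution satisfies $v(t)\in K$ almost everywhere in $O$, for all $t\in[\tau,T]$.
\end{theorem}

\begin{remark}
The proofs remain valid with $\Nn_v$ replaced by $0$. This is the conserved Allen--Cahn system of \cite{GP}, with the mobility used there for separation. Hence the growth condition on $\psi'$ imposed in \cite{GP} can be dropped, and the entropies of the species may differ.
\end{remark}

\subsection{Convergence to equilibrium}

\begin{theorem}\label{thm4}
Assume (\textbf{E1}) and let $\Psi=F+W$ be real analytic in $D$. Then every finite energy solution converges in $H^2(\Omega)$, as $t\to\infty$, to a function $u_\infty:\overline\Omega\to D$ such that
$$
-\gamma\Delta u_\infty+\Psi'(u_\infty)=\overline{\Psi'(u_\infty)},\qquad\pn u_\infty=0,\qquad\overline{u_\infty}=\overline{u_0}.
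$$
\end{theorem}

\begin{proof}
We follow Simon's method \cite{Si}. By \eqref{reg1} and \eqref{sep}, $\pt u-\Delta u=\mu-\Psi'(u)$ is bounded in $H^1(\Omega)$ for $t\ge1$. By Duhamel's formula, $u(t)$ is bounded in $H^{5/2}(\Omega)$ for $t\ge2$. Hence
\begin{equation}\label{interp}
\|u(t)-u(s)\|_{H^2}\le C\|u(t)-u(s)\|^{1/5}\qquad\forall\,s,t\ge2 .
\end{equation}
Let $X=\{v\in H\cap H^2(\Omega):\pn v=0\}$. On the open set $\{v\in X:v(\overline\Omega)\subset D\}$, the functional $\E$ and its $H$-gradient $\nabla\E(v)=-\Delta v+\Pi\Psi'(v)$ are analytic. The derivative of $\nabla\E$ is Fredholm of index zero from $X$ to $H$. Under these conditions (see \cite[Cor.~3.11]{Ch} and \cite{Ru}), for each critical point $u_\infty$ there is $\vartheta\in(0,\frac12]$ such that $|\E(v)-\E(u_\infty)|^{1-\vartheta}\le C'\|\nabla\E(v)\|$ in a ball of $X$ centered at $u_\infty$.

We have $\|\nabla\E(u)\|=\|(I+\Nn_u)\pt u\|\le C\|\pt u\|$. By \eqref{energy} and compactness, there are $t_j\to\infty$ and a critical point $u_\infty$ with $u(t_j)\to u_\infty$ in $X$. Thus $e(t)=\E(u(t))-\E(u_\infty)$ decreases to $0$. If $e$ vanishes at some time, then $u$ is eventually constant. Otherwise, $\|\pt u\|\le-C''\ddt e^\vartheta$ as long as $u$ lies in the ball. By \eqref{interp}, $\|u(t)-u(t_j)\|_{H^2}\le C'''e(t_j)^{\vartheta/5}$ for $t\ge t_j$ up to the first exit time. For large $j$ there is therefore no exit, and the conclusion follows.
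\end{proof}

\section{Proofs of Subsection \ref{wp}}\label{pr1}

Equation \eqref{weak} means that $\Pi\mu=-\Nn_u\pt u$. By Lemma \ref{subdiff}, every finite energy solution satisfies
\begin{equation}\label{flow}
(I+\Nn_u)\pt u+\partial\Phi(u)\ni-\Pi W'(u)\qquad\text{a.e. in }(0,\infty).
\end{equation}
Since $\overline\mu=\overline\xi+\overline{W'(u)}$, the same lemma gives
\begin{equation}\label{compar}
\|\nabla\mu\|\le C\|\pt u\|,\qquad\|u\|_{H^2}+\|\xi\|+\|\mu\|_{H^1}\le C(1+\|\pt u\|).
\end{equation}
We shall use the chain rule \cite[Lemma 3.3]{Br}: if $\varphi$ is proper, convex and lower semicontinuous on a Hilbert space, $v\in H^1(0,T)$, $g\in L^2(0,T)$ and $g\in\partial\varphi(v)$ almost everywhere, then $\varphi(v)$ is absolutely continuous on $[0,T]$, with derivative $(g,v')$. Applied to \eqref{flow}, it yields \eqref{energy}. Consequently,
\begin{equation}\label{basic}
\|\nabla u(t)\|^2+\int_0^\infty\|\pt u\|^2ds\le C,\qquad\|u(t)-u(s)\|\le C|t-s|^{1/2}.
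\end{equation}

\subsection{Existence of a solution}
For $k\ge1$, set $[t]=\lfloor kt\rfloor/k$ and consider
$$
(I+\Nn_{u_k([t])})\pt u_k+\partial\Phi(u_k)\ni-\Pi W'(u_k([t])),\qquad u_k(0)=u_0 .
$$
On each interval $[j/k,(j+1)/k]$ this is a gradient flow of $\Phi$, with constant forcing, in a fixed equivalent inner product on $H$. By \cite[Thm.~3.6]{Br} it has a solution of class $H^1$ in time. The chain rule gives $\|\pt u_k\|^2+\ddt\Phi(u_k)\le C\|\pt u_k\|$. Hence $u_k$ is bounded in $H^1(0,T;H)\cap L^\infty(0,T;H^1(\Omega))$ for all $T$. Along a subsequence, $u_k\to u$ in $C([0,T];H)$ and $\pt u_k\rightharpoonup\pt u$ in $L^2(0,T;H)$. By \eqref{holder}, $\Nn_{u_k([t])}\to\Nn_{u(t)}$ in operator norm, uniformly on $[0,T]$. The graph of $\partial\Phi$ is strongly-weakly closed in $L^2(0,T;H)$, so $u$ solves \eqref{flow}.

Lemma \ref{subdiff} provides $\xi(t)$, which is determined by its mean. The admissible means form a compact convex set, depending on the data of the lemma with closed graph. Choosing the one of least norm makes $\xi$ measurable in time. We set $\mu=-\Nn_u\pt u+\overline\xi+\overline{W'(u)}$. The required regularity follows from \eqref{compar}, and point (1) is proved.

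\subsection{Instantaneous regularization}
The speed of an autonomous convex gradient flow is nonincreasing \cite{Br}. The next lemma is a version of this fact which is stable under H\"older perturbations.

\begin{lemma}\label{speed}
Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$, and let $v\in H^1(0,T;H)$ satisfy
$$
G(t)v'(t)+\partial\Phi(v(t))\ni g(t)\qquad\text{for a.a. }t\in(0,T).
$$
Suppose that the operators $G(t)$ are symmetric and that, for some $C_0\ge1$ and $\kappa\in(0,1]$,
$$
I\le G(t)\le C_0I,\qquad\|G(t)-G(s)\|_{\mathcal L(H)}+\|g(t)-g(s)\|\le C_0|t-s|^\kappa .
$$
Then there is $C=C(C_0,\kappa)$ such that, for almost every $t$ and all $0<h\le\min\{t,1\}$,
$$
\|v'(t)\|^2\le C\Big(1+\frac1h\int_{t-h}^t\|v'(s)\|^2ds\Big).
$$
\end{lemma}

\begin{proof}
Fix a Lebesgue point $t$ of $\|v'\|^2$. Endow $H$ with the inner product $\langle x,y\rangle=(G(t)x,y)$ and its norm $|\cdot|_*$, and set $E=\Phi-(g(t),\cdot)$. With respect to this product, $f(s)-v'(s)\in\partial E(v(s))$, where
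$$
f(s)=G(t)^{-1}\big[(G(t)-G(s))v'(s)+g(s)-g(t)\big].
$$
For $0<r<t$, define
$$
a(r)=|v'(t-r)|_*,\qquad b(r)=\sqrt{1+a(r)^2},\qquad A(r)=\int_0^ra,\qquad Y(r)=\int_0^rb^2 .
$$
Then $|f(t-r)|_*\le Cr^\kappa b(r)$. The chain rule gives
$$
E(v(t-r))-E(v(t))=\int_{t-r}^t\big(|v'|_*^2-\langle f,v'\rangle\big)ds\ge(1-Cr^\kappa)Y(r)-r .
$$
On the other hand, the subgradient inequality at $v(t-r)$ gives, for almost every $r$,
$$
E(v(t-r))-E(v(t))\le|f(t-r)-v'(t-r)|_*\,|v(t)-v(t-r)|_*\le\big(a(r)+Cr^\kappa b(r)\big)A(r).
$$
By the Cauchy--Schwarz inequality, $r+aA\le b\sqrt{r^2+A^2}$ and $r^2+A^2\le rY$. Since $b^2=Y'$, we obtain
$$
(1-Cr^\kappa)Y\le(1+Cr^\kappa)\sqrt{rYY'} .
$$
Hence there are $r_0\in(0,1]$ and $C_1$, depending only on $C_0$ and $\kappa$, such that $rY'\ge(1-C_1r^\kappa)Y$ for almost every $r<\min\{r_0,t\}$. In other words,
$$
r\longmapsto e^{C_1r^\kappa/\kappa}\,\frac{Y(r)}r\quad\text{is nondecreasing on }(0,\min\{r_0,t\}].
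$$
As $\liminf_{r\to0}Y(r)/r\ge\|v'(t)\|^2$, the claim follows for $h\le r_0$. For $r_0<h\le1$ it suffices to use $Y(r_0)\le Y(h)$.
\end{proof}

By \eqref{holder} and \eqref{basic}, the lemma applies to \eqref{flow} with $G=I+\Nn_u$ and $g=-\Pi W'(u)$, and $C_0$ is independent of $T$. Taking $h=\min\{t,1\}$, we get $\|\pt u(t)\|^2\le C(1+1/t)$. Now \eqref{reg1} follows from \eqref{compar}. By weak continuity, $u(t)$ belongs to $H^2(\Omega)$, with the same bound and with $\pn u(t)=0$, for every $t>0$.

Let $t\ge\tau$, $0<s\le1$ and $V=S(s)u(t)$. By \eqref{heat},
$$
\|u(t)-V\|_\infty\le\int_0^s\|S(r)\Delta u(t)\|_\infty\,dr\le C(\tau)s^{1/4},\qquad\|\nabla V\|_\infty\le Cs^{-1/2}.
$$
For a suitable $s=s(\tau)$, estimate \eqref{L6} thus gives
\begin{equation}\label{L6tau}
\|\nabla\Nn_{u(t)}z\|_6\le C(\tau)\|z\|\qquad\forall\,z\in H,\ \forall\,t\ge\tau .
\end{equation}
The choice $z=\pt u(t)$ yields \eqref{reg2}, and point (2) is proved.

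\subsection{Continuous dependence estimate}
We first compare a solution with the heat flow of its datum.

\begin{lemma}\label{layer}
Let $U(t)=S(t)u_0$ and $w=u-U$. There is $t_0\in(0,1]$, with the same dependencies as $C$, such that
\begin{equation}\label{close}
\|w(t)\|_\infty\le\varepsilon_0/2\qquad\forall\,t\in[0,t_0].
\end{equation}
If (\textbf{E2}) holds, then for every $\beta\in(0,1)$
\begin{equation}\label{small}
\int_0^t\big(\|\pt w\|^2+\|\nabla\mu\|^2\big)ds\le C(\beta)\,t^{\beta/2}\qquad\forall\,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in(0,1)$ and $w_\lambda=u-(1-\lambda)U$. The set $(1-\lambda)\overline D$ is a compact subset of $D$, so $\partial F$ is nonempty and bounded on it. By monotonicity, $\xi\cdot w_\lambda\ge-C(\lambda)|w_\lambda|$. Moreover, $\pt w_\lambda-\Delta w_\lambda=\mu-W'(u)-\xi$. Hence, for $\epsilon>0$, the convex function $\zeta=(|w_\lambda|^2+\epsilon^2)^{1/2}$ of $w_\lambda$ satisfies
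$$
\pt\zeta-\Delta\zeta\le|\mu|+C(\lambda),\qquad\pn\zeta=0,
$$
in the weak sense. We apply the comparison principle and \eqref{heat}, and we let $\epsilon\to0$. For $t\le1$ this gives
$$
\|w(t)\|_\infty\le C\lambda+C(\lambda)t+C\int_0^t(t-s)^{-1/4}\|\mu(s)\|_6\,ds\le C\lambda+C(\lambda)t+Ct^{1/4},
$$
where we used \eqref{reg1}. Choosing first $\lambda$ and then $t_0$, we obtain \eqref{close}.

Next, multiply $\mu-\xi=\pt u-\Delta u+W'(u)$ by $\mu-\xi$ and integrate. By \eqref{weak}, \eqref{sub1} and the chain rule,
$$
\|\mu-\xi\|^2+(\M(u)\nabla\mu,\nabla\mu)+\ddt\int_\Omega F(u)\,dx\le(\nabla u,\nabla\mu)+(W'(u),\mu-\xi).
$$
Using Young's inequality, \eqref{basic} and (\textbf{E2}), we infer
$$
\int_0^t\big(\|\mu-\xi\|^2+\|\nabla\mu\|^2\big)ds\le Ct+C(\beta)\int_\Omega|u(t)-u_0|^\beta dx\le C(\beta)t^{\beta/2}.
$$
Finally, $\pt w-\Delta w=\mu-\xi-W'(u)$ and $w(0)=0$. Testing with $\pt w$ completes the proof of \eqref{small}.
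\end{proof}

\noindent\textbf{Step 1. The differential inequality.}
Set $z=u_1-u_2$ and $\Nn_i=\Nn_{u_i}$. As in \cite{BB,CGGG}, we measure $z$ in the metric given by one of the solutions:
$$
y=((I+\Nn_1)z,z),\qquad\|z\|^2\le y\le C\|z\|^2 .
$$
By \eqref{holder}, $y$ is continuous on $[0,\infty)$. By \eqref{diffN} and \eqref{L6tau},
$$
\|\Nn_1(t)-\Nn_1(s)\|_{\mathcal L(H)}\le C(\tau)\|u_1(t)-u_1(s)\|\qquad\forall\,s,t\ge\tau,
$$
so $y$ is locally absolutely continuous in $(0,\infty)$. As $s\to t$, $\nabla\Nn_1(s)z(t)$ converges to $\nabla\Nn_1(t)z(t)$ in $L^2$ and is bounded in $L^6$, so it converges in $L^4$. Taking difference quotients in \eqref{diffN}, we find, for almost every $t$,
$$
y'\le2((I+\Nn_1)\pt z,z)+C\int_\Omega|\pt u_1||\nabla\Nn_1z|^2dx .
$$
We subtract the two inclusions \eqref{flow} and use the monotonicity of $\partial\Phi$. This gives
$$
((I+\Nn_1)\pt z,z)\le C\|z\|^2-((\Nn_1-\Nn_2)\pt u_2,z).
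$$
If $\M$ is constant, then $\Nn_1=\Nn_2$ is independent of time and $y'\le Cy$, so we are done. In general, \eqref{diffN} and $\nabla\Nn_2\pt u_2=-\nabla\mu_2$ yield
\begin{equation}\label{dineq}
y'\le C\|z\|^2+C\int_\Omega|\pt u_1||\nabla\Nn_1z|^2dx+C\|z\|\,\|\nabla\mu_2\|_4\|\nabla\Nn_1z\|_4 .
\end{equation}
By Gronwall's lemma, it is enough to bound the right-hand side by $\omega(t)\|z\|^2$ with $\omega\in L^1(0,T)$. On $[\tau,\infty)$, \eqref{reg1} and \eqref{L6tau} allow us to take $\omega=C(\tau)$. Only small times remain to be considered.

\smallskip\noindent\textbf{Step 2. Continuous data.}
Here $U_i(t)=S(t)u_i(0)$ tends to $u_i(0)$ uniformly as $t\to0$. Choose $t_1\in(0,t_0]$ such that $\|U_i(t)-U_i(t_1)\|_\infty\le\varepsilon_0/2$ for $t\le t_1$ and $i=1,2$. By \eqref{close}, we can apply \eqref{L6} with $V=U_i(t_1)$. Hence $\nabla\Nn_i(t)$ is bounded from $H$ to $L^6$ uniformly in $t\le t_1$, and $\omega=C(t_1)(1+\|\pt u_1\|+\|\pt u_2\|)$ is admissible.

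\smallskip\noindent\textbf{Step 3. General data under (E2).}
Let $0<t\le t_0$. By \eqref{close} and \eqref{heat}, estimate \eqref{L6} with $V=U_i(t)$ gives
\begin{equation}\label{L6t}
\|\nabla\Nn_i\tilde z\|_6\le C\big(\|\tilde z\|+t^{-1/2}\|\nabla\Nn_i\tilde z\|\big)\qquad\forall\,\tilde z\in H .
\end{equation}
Define $\vartheta$ by $\frac14=\frac{1-\vartheta}q+\frac\vartheta6$. Since $q>2$, we have $\sigma:=\frac34-\vartheta>0$. Interpolating \eqref{L6t} with the $L^q$ estimate of Lemma \ref{elliptic}, we get
$$
\|\nabla\Nn_1z\|_4\le Ct^{-\vartheta/2}\|z\| .
$$
Interpolating between $L^2$ and $L^6$, and using \eqref{L6t} and \eqref{compar}, we also get
$$
\|\nabla\mu_2\|_4\le C\big(\|\pt u_2\|+t^{-3/8}\|\nabla\mu_2\|\big).
$$
Furthermore, \eqref{heat} gives $\|\pt U_1\|_{1/\kappa}\le\|\pt U_1\|^{2\kappa}\|\pt U_1\|_\infty^{1-2\kappa}\le Ct^{\kappa-1}$. Writing $u_1=U_1+w_1$, we obtain
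$$
\int_\Omega|\pt u_1||\nabla\Nn_1z|^2dx\le\|\pt U_1\|_{1/\kappa}\|\nabla\Nn_1z\|_q^2+\|\pt w_1\|\,\|\nabla\Nn_1z\|_4^2\le C\big(t^{\kappa-1}+t^{-\vartheta}\|\pt w_1\|\big)\|z\|^2 .
$$
Thus we can take
$$
\omega(t)=C\Big(t^{\kappa-1}+t^{-3/8}\|\pt u_2\|+t^{\sigma/2-3/4}\big(\|\pt w_1\|+\|\nabla\mu_2\|\big)\Big).
$$
The first two terms are integrable, by \eqref{basic}. By \eqref{small} with $\beta=1-\sigma$ and the Cauchy--Schwarz inequality, the integral of the third one over $(r/2,r)$ is at most
$$
Cr^{\sigma/2-3/4}\,r^{1/2}\,r^{(1-\sigma)/4}=Cr^{\sigma/4}.
$$
Summing over $r=2^{-j}t_0$, $j\ge0$, we find $\|\omega\|_{L^1(0,t_0)}\le C$. This proves \eqref{contdep} and completes the proof of Theorem \ref{thm1}. \qed

\section{Proofs of Subsection \ref{sepsec}}\label{pr2}

\subsection{Proof of Theorem \ref{thm3}}
If $p\in\partial D$ and $\xi\in\partial F(p)$, then $v\equiv p$ solves \eqref{AC} with $f=\xi$. Thus (\textbf{E1}) is necessary. From now on we assume (\textbf{E1}) and fix $R>0$.

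At a corner of $D$, a given outer normal may form an obtuse angle with the subgradients at nearby points. The first lemma selects one for which this does not happen.

\begin{lemma}\label{normal}
For every $p\in\partial D$ there exist $\nu_0\ne0$ and $r>0$ such that
\begin{enumerate}
\item $\nu_0\cdot(y-p)\le0$ for all $y\in\overline D$;
\item $\nu\cdot\zeta\ge R|\nu|+1$ whenever $|\nu-\nu_0|<r$, $|y-p|<r$ and $\zeta\in\partial F(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the nonempty compact set of unit vectors $e$ with $e\cdot(y-p)\le0$ for all $y\in\overline D$. Taking $y=\rho e$, we see that $e\cdot p\ge\rho$ on $Z$. Hence the convex hull of $Z$ does not contain $0$. Let $\nu_0$ be its point of least norm. Then (1) holds, and $\nu_0\cdot e\ge|\nu_0|^2>0$ for all $e\in Z$.

If (2) fails for every $r$, there are $y_j\to p$, $\nu_j\to\nu_0$ and $\zeta_j\in\partial F(y_j)$ with $\nu_j\cdot\zeta_j<R|\nu_j|+1$. The graph of $\partial F$ is closed and $\partial F(p)=\emptyset$, so $|\zeta_j|\to\infty$. Along a subsequence, $\zeta_j/|\zeta_j|\to e$, and $\nu_0\cdot e\le0$. For $y\in D$ we have $\zeta_j\cdot(y-y_j)\le F(y)$. Dividing by $|\zeta_j|$, we find $e\in Z$, a contradiction.
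\end{proof}

For $s\ge0$, let $K_s$ be the smallest closed convex set such that every $R$-solution satisfies $v(t)\in K_s$ almost everywhere, for all $t\in[s,T]$. This set exists, since the intersection of all sets with this property equals a countable subintersection. The sets $K_s\subset\overline D$ are compact and nonincreasing in $s$. We must show that $K_\tau\cap\partial D=\emptyset$ for all $\tau>0$.

The next lemma is a time-dependent form of the classical criterion for invariant half-spaces \cite{We}. When $\ell$ is given by a partial sum of concentrations, its proof is the truncation estimate used in \cite{GP}.

\begin{lemma}\label{cut}
Let $\ell(y)=\nu\cdot y+c$ and $k\ge0$. Suppose that $\ell\le k$ on $K_s$, and that $\nu\cdot\zeta\ge R|\nu|+1$ whenever $y\in K_s$, $\ell(y)>0$ and $\zeta\in\partial F(y)$. Then $\ell\le0$ on $K_{s+k}$.
\end{lemma}

\begin{proof}
Let $v$ be an $R$-solution with $T\ge s+k$. For $t\ge s$, set $\theta(t)=(k+s-t)^+$ and $\varphi=(\ell(v)-\theta)^+$. Then $\varphi(s)=0$. Where $\varphi>0$, we have $v\in K_s$ and $\ell(v)>0$. Taking $\eta=\varphi\nu$ in \eqref{AC} and using $-\theta'\le1$, we get
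$$
\frac12\ddt\int_O\varphi^2dx+\int_O|\nabla\varphi|^2dx=\int_O(\nu\cdot f-\nu\cdot\xi-\theta')\varphi\,dx\le0 .
$$
Thus $\varphi\equiv0$, and $\ell(v(t))\le0$ for $t\ge s+k$. The claim follows from the minimality of $K_{s+k}$.
\end{proof}

Suppose by contradiction that $K_\tau\cap\partial D\ne\emptyset$.

\smallskip\noindent\textbf{Step 1. An extremal point.}
The set
$$
\Gamma=\{(y,t)\in\partial D\times[0,\tau]:y\in K_s\text{ for all }s\in[0,t)\}
$$
is compact and contains a point with $t=\tau$. Choose $\Lambda$ such that $\Lambda\tau>\max_{\overline D}|y|^2$, and let $(p,t_*)$ maximize $|y|^2+\Lambda t$ on $\Gamma$. Then $t_*>0$. Let $\nu_0$ and $r$ be given by Lemma \ref{normal} at $p$. Fix $h\in(0,t_*)$ with $2\Lambda h<r^2$, and set $s=t_*-h$. If $y\in K_s\cap\partial D$, then $(y,s)\in\Gamma$, so $|y|^2\le|p|^2+\Lambda h$. Equivalently,
\begin{equation}\label{ext}
|y-p|^2\le\Lambda h-2p\cdot(y-p)\qquad\forall\,y\in K_s\cap\partial D .
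\end{equation}

\smallskip\noindent\textbf{Step 2. A small cap around $p$.}
For $\varepsilon>0$, define
$$
\ell_\varepsilon(y)=(\nu_0+\varepsilon p)\cdot(y-p)+\frac{\varepsilon\Lambda h}2 .
$$
We claim that, for all sufficiently small $\varepsilon$,
\begin{equation}\label{cap}
K_s\cap\{\ell_\varepsilon>0\}\subset B(p,r).
\end{equation}
Otherwise there are $\varepsilon_j\to0$ and $y_j\in K_s$ with $\ell_{\varepsilon_j}(y_j)>0$ and $|y_j-p|\ge r$. We may assume $y_j\to y\in K_s$. In the limit, $\nu_0\cdot(y-p)\ge0$. By Lemma \ref{normal}(1), $y$ lies on a supporting hyperplane of $D$, hence $y\in\partial D$. Moreover, $\nu_0\cdot(y_j-p)\le0$ and $\ell_{\varepsilon_j}(y_j)>0$ imply $p\cdot(y_j-p)>-\Lambda h/2$. Now \eqref{ext} gives $|y-p|^2\le2\Lambda h<r^2$, which contradicts $|y-p|\ge r$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
By Lemma \ref{normal}(1), $\max_{\overline D}\ell_\varepsilon=O(\varepsilon)$. Fix $\varepsilon$ so small that \eqref{cap} holds, $\varepsilon|p|<r$, and $\ell_\varepsilon\le h/2$ on $\overline D$. By Lemma \ref{normal}(2), we can apply Lemma \ref{cut} to $\ell_\varepsilon$ with $k=h/2$. Thus $\ell_\varepsilon\le0$ on $K_{s+h/2}$. However, $p\in K_{s+h/2}$, because $s+h/2<t_*$, and $\ell_\varepsilon(p)>0$. This contradiction proves the theorem, with $K=K_\tau$. \qed

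\subsection{Proof of Theorem \ref{thm2}}
By \eqref{reg2} and the embedding $W^{1,6}(\Omega)\hookrightarrow L^\infty(\Omega)$, there is $R=C(\tau)$ such that $|\mu-W'(u)|\le R$ almost everywhere in $\Omega\times(\tau/2,\infty)$. Hence $v(t)=u(t+\tau/2)$ is an $R$-solution on every bounded time interval, with $f=\mu-W'(u)$. Theorem \ref{thm3} provides a compact set $K\subset D$, depending only on $F$, $R$ and $\tau$, such that $u(t)\in K$ almost everywhere in $\Omega$ for all $t\ge\tau$. Since $u(t)\in H^2(\Omega)\hookrightarrow C(\overline\Omega)$, this holds at every point of $\overline\Omega$. We conclude with $\delta=\dist(K,\partial D)$. \qed

\end{document}
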